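\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),leftmargin=2pc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
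\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Pe}{Pe}

\begin{document}
\title{The radius of Hilbert schemes on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reeves proved that a Hilbert scheme of $d$-dimensional subschemes of projective space has radius at most $d+1$, and Ramkumar found examples of radius at least $(d+1)/2$. We show that, in characteristic zero, the radius never exceeds $d/2+O(\log^*d)$. Thus Reeves' bound is not sharp in large dimension, and the largest radius is asymptotic to $d/2$. We also show that the radius of every Hilbert scheme is half the eccentricity of its lexicographic component, up to an error $O(\log d)$.
\end{abstract}
\maketitle

\section{Introduction}

The \textbf{incidence graph} of $\Hilb^P(\PP^n)$ has one vertex for each irreducible component and one edge for each pair of components that meet. Hartshorne proved that it is connected \cite{Har66}. The \textbf{eccentricity} of a component is its largest distance to another one, and the \textbf{radius} is the smallest eccentricity. Let $d=\deg P$. Reeves showed that the lexicographic component, which is well defined by \cite{RS97}, has eccentricity at most $d+1$ \cite{Ree95}, and Pardue carried her method over to modules \cite{Par96}.

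Lower bounds are much more recent. Ramkumar gave the first Hilbert scheme of radius two \cite{Ram20}. In \cite[Theorems G and H]{Ram26} he proved that Reeves' bound on the radius is attained for curves, and that in every dimension $d$ there is a Hilbert scheme of radius at least $\lceil (d+1)/2\rceil$. This leaves a factor of two, and he asked, in the wider setting of Quot schemes, whether $d+1$ is attained for all $d$ \cite[Question 1.4]{Ram26}. We show that for Hilbert schemes it is the lower bound that has the correct slope.

Throughout, $\kk$ is algebraically closed of characteristic zero. We write $\log^*d$ for the number of times $\log_2$ must be applied to $d$ to reach a number that is at most one.

\begin{mainthm}\label{thmA}
There is an absolute constant $C$ such that every nonempty Hilbert scheme with $d=\deg P\geq2$ satisfies
$$
\rad\bigl(\Hilb^P(\PP^n)\bigr)\leq \frac d2+C\log^*d .
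$$
\end{mainthm}

No condition is placed on $P$ or $n$. Combined with Ramkumar's examples, this shows that the largest radius $\mathrm R(d)$ in dimension $d$ satisfies
$$
\Bigl\lceil\frac{d+1}2\Bigr\rceil\leq \mathrm R(d)\leq \frac d2+C\log^*d .
$$
Theorem~\ref{thmA} follows from Reeves' bound and a two-sided estimate for each individual Hilbert scheme.

\begin{mainthm}\label{thmB}
There is an absolute constant $C$ with the following property. If $d=\deg P\geq2$ and the lexicographic component of $\Hilb^P(\PP^n)$ has eccentricity $h$, then
$$
\frac h2\leq\rad\bigl(\Hilb^P(\PP^n)\bigr)\leq\max\Bigl\{\frac h2+C\log^*d,\ C\log d\Bigr\}.
$$
\end{mainthm}

In particular, the diameter is $h+O(\log d)$. The lexicographic component, from which Reeves measured distances, is therefore almost as far from being central as a vertex can be.

\subsection{Outline of the proof}
A Borel-fixed subscheme has one layer, or \emph{level}, in each dimension. The degenerations of Hartshorne, Reeves and Pardue make the levels lexicographic one at a time, starting from the top. We run a second process at the same time, starting from the bottom. It replaces a level by a hypersurface in a linear space together with many linear spaces, all in general position. After about $d/2$ steps the two processes meet, in an irreducible family that does not depend on the starting point.

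The second process is carried out in Section~\ref{sec:detach}. Moving a level into general position consumes components of lower dimension, and the linear spaces detached earlier supply them. The tools for this are in Section~\ref{sec:unions}; compare the study of embedded points in \cite{CN12}. To get started, the low levels must be large enough, and at first they may be empty. Section~\ref{sec:double} fills them in $O(\log^*d)$ steps by iterating double loci of general projections. The link between double loci and lexicographic initial ideals is due to Green \cite{Gre98} and Conca--Sidman \cite{CS05}.

\subsection{Questions}
We have not been able to remove the term $\log^*d$. It enters only through Proposition~\ref{margin}, so a proof of that proposition with a bounded number of steps would settle the following.

\begin{question}
Is $\mathrm R(d)-d/2$ bounded?
\end{question}

Our constants are too large to decide whether $\mathrm R(2)=3$. We also do not treat positive characteristic or source bundles of higher rank.

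\begin{question}
Does Theorem~\ref{thmA} hold for Quot schemes of split bundles, over any field?
\end{question}

\section{Borel-fixed points}

In this section we attach numerical invariants to Borel-fixed points and follow them under two standard degenerations.

\begin{notation}
We number the variables downwards. Put $S_j=\kk[y_{n-1},\dots,y_j]$ and $\PP^n=\Proj S_{-1}$, so that $\Proj S_{j-1}$ is a coordinate subspace of codimension $j$. Unless stated otherwise, monomials are compared in the pure lexicographic order with $y_{n-1}>\dots>y_{-1}$, regardless of degree, and $\gin$ is the generic initial ideal for this order. The least monomial of a nonzero monomial ideal $K$ is $u(K)$. A \textbf{Borel ideal} is a nonzero strongly stable ideal.

Fix a Hilbert polynomial $P$ of degree $d<n$. Its saturated lexicographic ideal is $LS_{-1}$, where
$$
L=(\mu_{n-1}y_{n-1},\dots,\mu_1y_1,\mu_0)\subseteq S_0,\qquad \mu_j=\prod_{i\geq j}y_i^{m_i},
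$$
for integers $m_i\geq0$ that vanish for $i>d$. The monomials of $L$ are those that are at least $\mu_0$. Put
$$
G_j=\deg\mu_j,\qquad \varphi_j(e)=\binom{m_j}2-\binom{m_j-e}2=\frac{e(2m_j-1-e)}2 .
$$
\end{notation}

\subsection{Levels and deficits}

\begin{definition}
For a monomial ideal $K\subseteq S_t$ and $j\geq t$, let $K_j\subseteq S_j$ be obtained by setting $y_i=1$ for $i<j$. If $K$ is Borel, its \textbf{level $j$} is the finite set $M_j$ of monomials in $K_{j+1}S_j\setminus K_j$. Write $u(K)=\prod y_j^{R_j}$. The monomials $u(K_{j+1})y_j^a$ with $a<R_j$ lie in $M_j$ and form its \textbf{row}. The other elements of $M_j$ are \textbf{stray}. Put $\nu_j=|M_j|$ and $f_j=\nu_j-R_j$. For $t\geq0$, a Borel ideal $K\subseteq S_t$ has \textbf{type $P$} if $S_{t-1}/KS_{t-1}$ has Hilbert polynomial $\Delta^tP$, where $\Delta$ is the difference operator.
\end{definition}

For $i\leq t$, every monomial outside $KS_i$ is uniquely the product of an element of some $M_j$ and a monomial in $y_{j-1},\dots,y_i$. We compute Hilbert functions in this way without further comment. The Borel-fixed points of $\Hilb^P(\PP^n)$ correspond to the ideals $K\subseteq S_0$ of type $P$.

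If $K\subseteq S_t$ has type $P$, then so does each $K_j$. By Gotzmann's theorem \cite{Got78}, $K_jS_{j-1}$ is $G_j$-regular. Hence
$$
\epsilon_j(s)=\dim(L_jS_{j-1})_s-\dim(K_jS_{j-1})_s
$$
vanishes for $s\geq G_j-1$, and it is nonnegative by Macaulay's theorem. The \textbf{deficits} of $K$ are the numbers $e_{j-1}=\sum_s\epsilon_j(s)$ for $j\geq t$.

\begin{lemma}\label{numerics}
If $K\subseteq S_t$ has type $P$ and $j\geq t$, then $e_j=m_j-\nu_j$ and
\begin{equation}\label{moment}
e_{j-1}=m_jG_{j+1}+\binom{m_j}2-\sum_{w\in M_j}\deg w-\sum_s s\,\epsilon_{j+1}(s).
\end{equation}
Moreover, $e_{j-1}\geq\varphi_j(e_j)+2e_j$, and $e_{j-1}\geq G_{j+1}-\deg w$ for all $w\in M_j$.
\end{lemma}

\begin{proof}
The difference $\epsilon_j(s)-\epsilon_j(s-1)$ is $\epsilon_{j+1}(s)$, plus the number of elements of degree $s$ in $M_j(K)$, minus that number for $M_j(L)=\{\mu_{j+1}y_j^a:a<m_j\}$. Summing over $s$ gives $e_j=m_j-\nu_j$. Multiplying by $s$ and summing gives \eqref{moment}.

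The last sum in \eqref{moment} is at most $e_j(G_{j+1}-2)$. An element of $M_j$ of degree above $G_{j+1}$ is not a generator of $K_{j+1}$, so it has a divisor in $M_j$ of degree one less. If we list $M_j$ as $w_0,w_1,\dots$ by increasing degree, then $\deg w_i\leq G_{j+1}+i$. Both inequalities follow.
\end{proof}

\begin{notation}
Let $E_j$ be the largest value of $e_j$ at a Borel-fixed point. Lemma~\ref{numerics} gives
\begin{equation}\label{growthE}
m_j\geq E_j,\qquad E_{j-1}\geq\varphi_j(E_j)+2E_j\geq \tfrac12E_j(m_j+3)\geq\tfrac12E_j^2 .
\end{equation}
Let $h_0\leq d$ be the least $j\geq0$ with $E_j=0$. Then $E_j=0$ for $j\geq h_0$, while $E_{h_0-1},E_{h_0-2},\dots$ are at least $1,2,5,20,\dots$ and grow at least doubly exponentially. We fix a large absolute constant $c_0$ and put $j_0=h_0-c_0$. Whenever $j_0$ appears, we assume $j_0\geq0$.
\end{notation}

\subsection{Distractions}
A \textbf{distraction} $D$ of $S_t$ is a collection of linear forms $\ell_{i,a}$, for $t\leq i<n$ and $a\geq0$, such that any choice of one form for each $i$ gives a basis. Put
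$$
D\Bigl(\prod_i y_i^{a_i}\Bigr)=\prod_i\prod_{a<a_i}\ell_{i,a}.
$$
On monomial ideals, $K\mapsto D(K)$ preserves Hilbert functions, inclusions, sums and intersections \cite[Section 2]{BCR05}. Only finitely many forms matter for a given ideal, so its distractions form an irreducible set that is stable under changes of coordinates. The \textbf{conical} distraction has $\ell_{t,a}=y_t$ and $\ell_{i,a}=y_i-ay_t$ for $i>t$.

Let $K$ be a saturated Borel ideal and let $D$ be conical or general. Distracting an irreducible decomposition of $K$ shows that $D(K)$ is radical. Its components are the linear spaces
\begin{equation}\label{planes}
\Lambda_w=V(\ell_{i,w_i}:i\geq j),\qquad w=\prod_i y_i^{w_i}\in M_j,\quad j>t .
\end{equation}

For a homogeneous ideal $I$ in a ring with largest variable $y$, the \textbf{partial elimination ideal} $\Pe_a(I)$ consists of the coefficients of $y^a$ in the elements of $I$ of $y$-degree at most $a$. In general coordinates we have \cite[Section 3]{CS05}
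\begin{equation}\label{pe}
\gin I=\sum_ay^a\gin\Pe_a(I).
\end{equation}
If $I=fI'$, where $f$ is the greatest common divisor of $I$, then in general coordinates $\Pe_a(I)=\Pe_{a-\deg f}(I')$. The first nonzero one is the elimination ideal $\Pe_0(I')$.

\begin{lemma}\label{arrangement}
If $I\subseteq S_t$ is the ideal of a union of linear spaces with $\nu_j$ components of codimension $n-j$, then $u(\gin I)=\prod_{j>t}y_j^{\nu_j}$.
\end{lemma}

\begin{proof}
Here $\deg f=\nu_{n-1}$, and $\Pe_0(I')$ is the ideal of a general projection of the components that are not hyperplanes. They keep their dimensions and none comes to contain another. Apply \eqref{pe} and induction.
\end{proof}

\begin{definition}
For a Borel ideal $K\subseteq S_t$, put $K^{\mathrm c}=\gin D(K)$ with $D$ conical. For a Borel-fixed point $K\subseteq S_0$, the \textbf{conical step} replaces $K$ by $((KS_{-1})^{\mathrm c})_0$. The \textbf{general step} replaces it by $K^{\mathrm g}=(\gin D(KS_{-1}))_0$ with $D$ general.
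\end{definition}

These are versions of the steps used in \cite{Har66,Ree95,Par96}. A point and its successor lie on a common component, since both are in the closure of the set of distractions of the first.

\begin{lemma}\label{steps}
We have $R_j(K^{\mathrm g})=\nu_j(K)$ for all $j$. For a Borel ideal $K\subseteq S_t$ and $j>t$, we have $R_j(K^{\mathrm c})=\nu_j(K)$. If $K_j$ has type $P$, then the stray monomials of $M_j(K^{\mathrm c})$ have degree less than $G_{j+1}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{arrangement}. Put $\fa_j=(K_jS_{j-1})^{\mathrm c}$. Generic initial ideals commute with adjoining smaller variables, so $K^{\mathrm c}\subseteq\fa_jS_t$. The quotient has the Hilbert function of $K_jS_t/K$, and hence Krull dimension less than $j-t$. Therefore $(K^{\mathrm c})_j=(\fa_j)_j$, and Lemma~\ref{arrangement} gives the second claim.

In the same way, $(\fa_j)_j$ is contained in $\fa_{j+1}$ with colength $\nu_j(K)$. The row of $M_j(K^{\mathrm c})$ has this many elements, and they are multiples of $u(\fa_{j+1})$. Thus
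\begin{equation}\label{minusrow}
(K^{\mathrm c})_j\text{ is obtained from }\fa_{j+1}\text{ by removing the row}.
\end{equation}
The stray monomials are those of $(K^{\mathrm c})_{j+1}S_j\setminus\fa_{j+1}$. The Hilbert functions of these two ideals agree with their common Hilbert polynomial in degrees at least $G_{j+1}$.
\end{proof}

So neither step decreases any $\nu_j$. If $K_j=L_j$, then $\nu_i=m_i$ for $i\geq j-1$. The successor $K'$ then has $u(K'_{j-1})=\mu_{j-1}$, which forces $K'_{j-1}=L_{j-1}$. Likewise, after $a\geq1$ steps from any Borel-fixed point we have $K_j=L_j$ for all $j>h_0-a$.

\subsection{Confinement}
The lexicographic levels at the top may be much larger than the levels beneath them. We now remove them from our degree estimates.

\begin{definition}
Let $h_0<b\leq n$ and $\PP^b=\Proj\kk[y_{b-1},\dots,y_{-1}]$. For a homogeneous ideal $J$ in these variables, put
$$
\iota_b(J)=L^{(b)}+\mu_{b-1}J,\qquad L^{(b)}=(\mu_iy_i:i\geq b).
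$$
An ideal $K$ with $K_{b-1}=L_{b-1}$ is \textbf{$b$-confined} if it contains $L^{(b)}$, or equivalently has the form $\iota_b(J)$.
\end{definition}

The quotient of $L_{b-1}S_{-1}$ by $\iota_b(J)$ is a shift of the coordinate ring of $J$, so $\iota_b$ defines a morphism of Hilbert schemes. To \emph{regard a $b$-confined ideal on $\PP^b$} means to replace it by $J$, and to replace $m_i$ by $0$ for $i\geq b-1$. For $j\leq b-2$ this preserves $\nu_j,R_j,e_j$, and lowers both $G_{j+1}$ and the degrees in $M_j$ by $G_{b-1}$. The numbers $E_j$ always refer to the original Hilbert scheme.

Let $b_j$ be the least $b>h_0$ such that $b=n$ or $G_{h_0}-G_b>E_{j+1}+1$. Then $b_{j+1}\leq b_j$. By minimality and \eqref{growthE}, for $c_0$ large,
\begin{equation}\label{offset}
G_{j+1}-G_{b_j-1}\leq E_{j+1}+1+\sum_{j<i<h_0}m_i\leq3m_{j+1}\qquad(j\leq j_0).
\end{equation}

\begin{definition}
An ideal $K\subseteq S_t$ of type $P$, with $t\leq j_0$, is \textbf{tame} if $K_{j_0}=L_{j_0}$ and, for $t\leq j\leq j_0$, the ideal $K_j$ is $b_{j+1}$-confined and $R_j\geq m_j-E_j$.
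\end{definition}

\begin{lemma}\label{tame}
Every Borel-fixed point becomes tame after $c_0+4$ conical steps, and both steps preserve tameness. If $K\subseteq S_t$ is tame and $t\leq j\leq j_0$, then
\begin{equation}\label{upper}
e_{j-1}\leq\binom{m_j}2-A_j+3m_jm_{j+1},
\end{equation}
where $A_j\geq\binom{R_j}2$ counts the pairs in $M_j$ that differ in exactly one exponent.
\end{lemma}

\begin{proof}
After one step, $K_{h_0}=L_{h_0}$ and $R_j\geq m_j-E_j$. Suppose that $K_{j+2}$ is then not $b$-confined, where $b=b_j$. Some $\mu_iy_i$ with $i\geq b$ lies in a level $M_l$ with $j+2\leq l<h_0$. Lemma~\ref{numerics} gives $E_{j+1}\geq e_{l-1}\geq G_{h_0}-G_b-1$, contrary to the choice of $b_j$.

The monomials of $L^{(b)}$ are those that are at least $\mu_by_b$. Lemma~\ref{arrangement} and a comparison of Hilbert functions give $\gin D(L^{(b)})=L^{(b)}$ for $D$ conical or general. Hence both steps preserve $b$-confinement of $K_j$. By \eqref{minusrow}, if $K_{j+1}$ is $b$-confined, then so is $(K^{\mathrm c})_j$. Three more conical steps therefore make $K_{j-1}$ $b_j$-confined.

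For \eqref{upper}, regard $K_j$ on $\PP^{b_{j+1}}$. Each $w\in M_j$ is the larger member of at most $\deg w$ of the pairs. Now use \eqref{moment} and \eqref{offset}.
\end{proof}

\section{Iterated double loci}\label{sec:double}

Our goal in this section is to push all deficits slightly below their maxima in few steps. Let $I=fI'$ be as above. A linear space of codimension two is \textbf{visible} in $I$ if its ideal agrees with $I'$ at its generic point.

\begin{lemma}\label{projection}
Let $I=fI'$ be in general coordinates, and let $\pi$ be the projection that forgets the largest variable.
\begin{enumerate}
\item If $N$ spaces are visible in $I$, then the greatest common divisor of $\Pe_0(I')$ has degree at least $N$.
\item If $Z,Z'$ are visible in $I$ and span the ambient space, then $\pi(Z)\cap\pi(Z')$ is visible in $\Pe_1(I')$. Distinct pairs give distinct spaces.
\end{enumerate}
\end{lemma}

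\begin{proof}
The spaces $\pi(Z)$ are distinct hyperplanes on which $\Pe_0(I')$ vanishes. This gives (i).

Every point outside $Z\cup Z'$ lies on a line joining $Z$ to $Z'$, and the stabilizer of $(Z,Z')$ is transitive on these points. Since $V(I')$ has codimension at least two, a general joining line meets it only in one general point of $Z$ and one of $Z'$. The centre of $\pi$ is general, so this describes the fibre over the generic point of $\pi(Z)\cap\pi(Z')$. In particular that space determines the pair.

Let $A$ be the local ring at this generic point, and let $h,h'$ be the equations of $\pi(Z),\pi(Z')$. The coordinate ring of $I'$ localizes to $A/(h)\times A/(h')$. It is generated as a module by $1$ and $y$, because $y$ separates the two points. Now $\Pe_1(I')$ is the annihilator of $y$ modulo $A\cdot1$, which is $(h,h')$.
\end{proof}

Two monomials are \textbf{skew} if they differ in at least two exponents.

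\begin{prop}\label{growth}
Let $K$ be a Borel-fixed point and $1\leq r\leq l$. Suppose that a set of $N_0\geq 1$ elements of $M_l(K)$ contains at least $\sigma_1\geq4^rN_0$ skew pairs. Define $\sigma_{i+1}=\sigma_i^2/4$. Then $f_{l-i}(K^{\mathrm g})\geq\sigma_i$ for $1\leq i\leq r$.
\end{prop}

\begin{proof}
Start with a general distraction of $K$, and take the first nonzero partial elimination ideal for each of $y_{n-1},\dots,y_{l+2}$. The result is an ideal on $\PP^{l+2}$ in which the projections of the $N_0$ spaces $\Lambda_w$ of \eqref{planes} are visible. Call this set of spaces $\mathbf Z_0$. Let $\mathbf Z_{i+1}$ consist of the spaces $\pi(Z)\cap\pi(Z')$, where $Z,Z'\in\mathbf Z_i$ span, and put $N_i=|\mathbf Z_i|$. Skew pairs span, so $N_1\geq\sigma_1$.

By Lemma~\ref{projection} and \eqref{pe}, there is a monomial $w\in S_{l-i+1}$ such that $wy_{l-i}^a\in M_{l-i}(K^{\mathrm g})$ for all $a<N_i$. For $i\geq1$ its $y_{l+1}$-exponent is $R_{l+1}(K^{\mathrm g})+1$, so these monomials are stray. It remains to show that $N_{i+1}\geq N_i^2/4$ for $1\leq i<r$.

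Write $h_Z$ for the equation of $\pi(Z)$. Define $\theta_i$ by $\theta_0N_0=2^r$ and $\theta_{i+1}N_{i+1}=\theta_iN_i^2/2$. We claim that
\begin{equation}\label{spread}
\text{a vector space of dimension at most $r+1-i$ contains $h_Z$ for at most $\theta_iN_i$ elements $Z\in\mathbf Z_i$.}
\end{equation}
For $i=0$, take more than $2^r$ monomials. Choose a variable whose exponent is not constant on them, pick a monomial with the least frequent exponent, discard all monomials with that exponent, and repeat. At least half survive each time. We obtain $w_1,\dots,w_{r+2}$ such that each $\Lambda_{w_a}$ has a defining form that is not used by the later ones. The form $h$ attached to $w_a$ is the combination of its defining forms that lies in $\kk[y_l,\dots,y_{-1}]$, and all its coefficients are nonzero. Adding a linear form in these $l+2\geq r+2$ variables to the unused form changes $h$ arbitrarily and fixes the later ones. So the $r+2$ forms $h$ are independent for a general distraction.

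For the inductive step, scale the $h_Z$ to take the value one at the next centre of projection. The form attached to $\{Z,Z'\}$ is then $h_Z-h_{Z'}$. If it lies in $V$, then $h_{Z'}\in V+\kk h_Z$. This leaves at most $\theta_iN_i$ choices of $Z'$ for each $Z$, and proves \eqref{spread}.

Let $1\leq i<r$. Two elements of $\mathbf Z_i$ fail to span when their four equations $h_1,h_2,h_3,h_4$ are dependent, that is, when $h_3\in\langle h_1,h_2\rangle$ or $h_4\in\langle h_1,h_2,h_3\rangle$. By \eqref{spread}, each element has at most $2\theta_{i-1}N_{i-1}^2=4\theta_iN_i$ such partners, itself included. Thus $N_{i+1}\geq(1-4\theta_i)N_i^2/2$. If $\theta_i\leq1/8$, we get $N_{i+1}\geq N_i^2/4$ and $\theta_{i+1}\leq2\theta_i$. Since $\theta_1\leq2^{-r-1}$, this applies for all $i<r$.
\end{proof}

\begin{notation}
For $j\leq j_0$, put $s_j=128E_j/E_{j+4}$.
\end{notation}

If $2/E_j\leq x\leq1$, then $\varphi_j((1-x)E_j)\leq(1-x^2/2)\varphi_j(E_j)$. Together with \eqref{growthE}, this gives
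\begin{equation}\label{gain}
\varphi_j(E_j-s_j/3)\leq E_{j-1}-3s_{j-1},\qquad 3m_jm_{j+1}\leq\frac{12E_{j-1}}{E_{j+1}}\leq s_{j-1}\qquad(1\leq j\leq j_0).
\end{equation}

\begin{prop}\label{margin}
After $O(\log^*d)$ general steps, a tame Borel-fixed point satisfies $e_j\leq E_j-s_j$ for all $j\leq j_0$.
\end{prop}

\begin{proof}
Call a level $j\leq j_0$ \emph{finished} if $e_j\leq E_j-s_j$. Level $j_0$ is finished, and finished levels remain so. Suppose that level $l-1$ is unfinished. Then $e_{l-1}>E_{l-1}/2$, whereas \eqref{upper} gives $e_{l-1}\leq E_lm_l+3m_lm_{l+1}\leq2E_lm_l$. Hence
\begin{equation}\label{unfinished}
E_{l-1}\leq4E_lm_l .
\end{equation}
Put $\gamma_p=128\cdot16^{4-p}$ and
$$
\alpha^0_j=8\cdot2^{2^{j_0-j+6}},\qquad \alpha_j^p=\gamma_pE_j/E_{j+p}\quad(1\leq p\leq4).
$$
For $c_0$ large, we have $\gamma_0\leq\alpha_j^0\leq\alpha_j^p\leq\alpha_j^4=s_j$ and $\alpha_j^0\leq s_{j-1}/m_j$. By \eqref{growthE} and \eqref{unfinished},
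\begin{equation}\label{square}
\alpha_{l-1}^p\leq(\alpha_l^p)^2/8\quad\text{if $p=0$, or if $E_l>m_l/2$ and level $l-1$ is unfinished.}
\end{equation}
We show by induction on $p$ that, from some time $O(\log^*d)$ onwards, every unfinished level has $f_j\geq\alpha_j^p$. This suffices. Indeed, by Lemma~\ref{steps}, $f_j$ is the amount by which $e_j$ dropped in the last step, so a level with $f_j\geq s_j$ is finished.

Fix $p$. Suppose that from time $T$ onwards the assertion holds for $p-1$, if $p\geq1$, and that it holds for $p$ at all levels $j\geq j_0-i$. We show that from time $T+2$ onwards it holds at all levels $j\geq j_0-i-2^i$. Starting with $i=0$, this reaches all levels in $O(\log^*d)$ rounds.

Let $K$ be the point at a time at least $T+1$, and let $j$ be unfinished for $K^{\mathrm g}$, with $j_0-i-2^i\leq j<j_0-i$. Let $l>j$ be least such that one of the following cases holds for $K$, and use the first case that applies. The levels $j,\dots,l-1$ are unfinished. In each case we find $N_0$ elements of $M_l(K)$ with at least $\max\{\alpha^p_{l-1},\,N_0\alpha_l^0/4\}$ skew pairs. Note that a stray monomial is skew to all but at most one element of the row.
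\begin{enumerate}
\item \emph{Level $l$ is finished.} Take all of $M_l$, so $N_0\leq m_l$. By \eqref{upper} and \eqref{gain}, the number of skew pairs is
$$
\binom{\nu_l}2-A_l\geq e_{l-1}-\varphi_l(e_l)-3m_lm_{l+1}\geq s_{l-1}.
$$
\item \emph{We have $p\geq1$ and $E_l\leq m_l/2$.} Again take all of $M_l$. Since $R_l\geq m_l/2$, there are at least $f_l(R_l-1)\geq\alpha_l^{p-1}m_l/4$ skew pairs. This is at least $\alpha_{l-1}^p$ by \eqref{unfinished}.
\item \emph{We have $l=j_0-i$.} Put $a=\lceil\alpha_l^p\rceil$. The hypothesis gives $f_l\geq a$ for $K$ and for its predecessor, so $R_l(K)\geq a$ as well. Take $a$ stray monomials and $a$ elements of the row. They have at least $a(a-1)$ skew pairs, which is enough by \eqref{square}.
\end{enumerate}
Since $l\leq j_0-i$ and $l-j\leq2^i$, we have $\alpha_l^0/4\geq4^{l-j}$. Proposition~\ref{growth} applies with $r=l-j$. By the minimality of $l$, the inequality \eqref{square} holds at the levels strictly between $j$ and $l$. Hence $f_j(K^{\mathrm g})\geq\alpha_j^p$.
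\end{proof}

\section{Transverse unions}\label{sec:unions}

We now develop a way to prove that two irreducible subsets of a Hilbert scheme meet, by working up through their linear sections.

Two subschemes $X,Y$ are \textbf{transverse} if $\mathcal Tor_i(\cO_X,\cO_Y)=0$ for $i>0$. The ideal sheaf of $X\cup Y$ is then the tensor product of the two ideal sheaves. So its class in $K(\PP^n)$ is the product of the classes and, by tensoring linear resolutions, its regularity is at most the sum of the regularities. Transversality is open in flat families, and transverse unions vary flatly. By \cite{MS08}, a general translate of $Y$ is transverse to any given $X$.

\begin{definition}
A \textbf{family} is an irreducible closed subset $\cY$ of a Hilbert scheme that is stable under the diagonal torus, and whose general member is transverse to every $\Proj S_{j-1}$. It is \textbf{invariant} if it is stable under all changes of coordinates. For invariant $\cB$, let $\cY\cB$ be the closure of the set of transverse unions of a member of $\cY$ and a member of $\cB$. The \textbf{slice} $\cY^{[j]}$ is the closure of the set of transverse sections of members of $\cY$ by $\Proj S_{j-1}$. A monomial ideal $J\subseteq S_j$ \textbf{belongs to} $\cY$ if $V(JS_{j-1})\in\cY^{[j]}$. We write $\cP_j$ for the family of $j$-planes.
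\end{definition}

If $\cY$ is a family, then so are $\cY\cB$ and $\iota_b(\cY)$. Both operations take families that meet to families that meet. Taking general translates shows that $(\cY\cB)^{[j]}=\cY^{[j]}\cB^{[j]}$, and $\iota_b$ commutes with slicing for $j<b$. On the slice $[j]$, a factor $\cP_j$ adds a point and a factor $\cP_i$ with $i<j$ has no effect.

\begin{lemma}\label{lift}
Let $\cY$ be an irreducible, closed, torus-stable set of subschemes of $\Proj S_{j-1}$ whose general member is $N$-regular and transverse to $V(y_{j-1})$. Let $\fc\subseteq S_{j+1}$ be a monomial ideal such that $V(\fc S_j)$ is a limit of these hyperplane sections. Then there is a monomial ideal $J\subseteq\fc S_j$ of finite colength with $V(JS_{j-1})\in\cY$, whose Hilbert function is polynomial in degrees at least $N$.
\end{lemma}

\begin{proof}
Restrict the saturated ideal of a general member to $y_{j-1}=0$. This gives $N$-regular ideals of $S_j$ with a fixed Hilbert function. Let $V$ be their closure in the graded Hilbert scheme, which is projective \cite{HS04}. The cone over a restricted ideal is a torus limit of the member it came from, so the cone over every point of $V$ lies in $\cY$. The map from $V$ to the closure of the set of sections is proper and dominant, hence surjective. Take for $J$ a torus-fixed point of the fibre over $V(\fc S_j)$.
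\end{proof}

Let $\prec_b$ be a monomial order that first compares the exponents of the $y_i$ with $i\geq b$ lexicographically, and then compares degrees.

\begin{lemma}\label{delete}
\leavevmode
\begin{enumerate}
\item Suppose that $X$ is defined near a point by a nonzero monomial ideal $J$ in local coordinates, and let $v$ be the least monomial of $J$ for some monomial order. Deleting $v$ from $J$ gives a limit of unions of $X$ with an isolated point.
\item Let $\cY$ be a family on $\PP^b$ and $j\leq b-2$. Then $\iota_b(\cY\cP_j)^{[j]}\subseteq(\iota_b(\cY)\cP_j)^{[j]}$. If $J\subseteq S_j$ belongs to $\iota_b(\cY)\cB$ and $J_{b-1}=L_{b-1}$, then deleting its $\prec_b$-least monomial gives an ideal that belongs to $\iota_b(\cY\cP_j)\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose positive weights $\omega_i$ for which $v$ is the unique lightest monomial of $J$. Evaluation on $J$ at the point $(\tau^{\omega_i})_i$, divided by $\tau^{\omega(v)}$, tends to the coefficient of $v$ as $\tau\to0$.

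For (ii), let $p$ be a point of $V(y_i:i\geq b)\subseteq\Proj S_{j-1}$ whose other coordinates are nonzero. If $p\notin Y$, then $\iota_b(Y)$ is defined by $L_b$ near $p$, and $\iota_b(Y\sqcup p)$ is obtained by deleting $\mu_b$ there. So the inclusion follows from (i).

The ideal $J$ also agrees with $L_b$ near $p$. Hence, for the transverse unions $\iota_b(Y)\cup B$ close to $V(J)$, both $Y$ and $B$ avoid $p$. Deleting $\mu_b$ at $p$ from $V(J)$ therefore gives a limit of the schemes $\iota_b(Y\sqcup p)\cup B$. Finally, let $p$ tend to the origin as in (i). This deletes the $\prec_b$-least monomial of $J$ whose part in $S_b$ is $\mu_b$, which is the $\prec_b$-least monomial of $J$.
\end{proof}

Lemma~\ref{delete} does not let us delete an arbitrary generator. The next lemma enlarges a given set of monomials to one that can be deleted, and bounds the cost.

\begin{definition}
Let $v\geq u$ be monomials of $S_j$, where $j\geq 0$. Let $y_p$ be the largest variable in which they differ, with $p=j$ if $v=u$. Write $p(v)=p$ and
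$$
v=u^{(p)}v^\flat,\qquad u^{(p)}=\prod_{i\geq p}y_i^{u_i}.
$$
For a Borel ideal $\fb$, let $H(\fb)$ be the largest number of divisors of $g^\flat$, where $g$ is a minimal generator and $u=u(\fb)$.
\end{definition}

\begin{lemma}\label{hull}
Let $0\leq j\leq l$, let $\fb\subseteq S_{l+1}$ be Borel, and let $u=u(\fb)y_l^R$ for some $R\geq0$. Let $\mathbf M$ be the set of monomials of $\fb S_j$ that are at least $u$. Let $\Theta\subseteq\mathbf M$ consist of monomials of degree at most $N$ and be closed under taking divisors within $\mathbf M$.
\begin{enumerate}
\item There are at most $3nH(\fb)|\Theta|$ pairs $(p(v),v')$ with $v\in\Theta$ and $v'\mid v^\flat$.
\item There is a set $\Theta^*\supseteq\Theta$ of at most $3n^{n+1}H(\fb)|\Theta|$ monomials, of degree at most $n(N+n)$, with the following property. For every monomial ideal $J\subseteq S_j$ with $u(J)\geq u$, one passes from $J$ to $J\setminus\Theta^*$ by deletions as in Lemma~\ref{delete}(i).
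\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{EK90}, each $v\in\fb S_j$ is uniquely a product $gv^\sharp$, where $g$ is a minimal generator of $\fb$ and no variable of $v^\sharp$ is larger than a variable of $g$. Let $v\in\Theta$ and $p=p(v)$.

If $p\leq l$, then $uv'\in\Theta$ for all $v'\mid v^\flat$. If $p>l$, then $g\mid v$ and $g\geq u(\fb)$ show that $g_i=u_i$ for $i>p$ and $g_p\geq u_p$. When $g_p=u_p$, the variable $y_p$ divides $v^\sharp$, so $g=u^{(p)}$. Then $u^{(p)}\operatorname{lcm}(v',y_p)\in\Theta$ for all $v'\mid v^\flat$. These two cases give at most $2n|\Theta|$ pairs.

When $g_p>u_p$, we have $p=p(g)$ and $v^\flat=g^\flat v^\sharp$. Write $v'=g'v''$ with $g'\mid g^\flat$ and $v''\mid v^\sharp$. The monomial $gv''$ lies in $\Theta$ and determines $g$ and $v''$. This case gives at most $H(\fb)|\Theta|$ pairs, which proves (i).

For $v\in\Theta$, order monomials first lexicographically in the variables larger than $y_p$, and then by the weight that gives $y_i$ the value $1/(v_i^\flat+1)$ for $i\leq p$. Break ties lexicographically. Let $\Theta_v$ be the set of monomials that are at least $u$ in the lexicographic order and at most $v$ in this one. Put $\Theta^*=\bigcup_v\Theta_v$. The elements of $J\cap\Theta_v$ can be deleted in increasing order, for one $v$ after another.

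An element of $\Theta_v$ has the form $u^{(p)}w$, where $w$ involves only the $y_i$ with $i\leq p$ and has weight less than $n$. Hence $\prod y_i^{\lfloor w_i/n\rfloor}$ divides $v^\flat$. The bounds on degree and size follow from this and (i).
\end{proof}

\begin{notation}
We write $A\lesssim B$ if $A\leq\exp(n^C)B$ for an absolute constant $C$. A fixed loss of this kind, repeated at most $n$ times, is still of this kind.
\end{notation}

The regularity of general unions of linear spaces is studied in \cite{CT24,HHT26}. We need only the following elementary bound.

\begin{lemma}\label{regularity}
Let $2j<b\leq n$ and $F\geq1$. The union of $F$ general $j$-planes in $\PP^b$ has regularity $\lesssim F^{1/(b-2j)}$.
\end{lemma}

\begin{proof}
Put $c=b-j$ and $q=\lceil2^cF^{1/(b-2j)}\rceil$. A word in $\{1,\dots,q\}^c$ differs from at most $2^cq^j$ words in at most $j$ places. The greedy argument of Gilbert and Varshamov therefore gives $F$ words, any two of which differ in more than $j$ places. Each word selects $c$ out of $cq$ variables. The union of the corresponding coordinate subspaces of $\PP^{cq-1}$ has a squarefree monomial ideal, so it is $cq$-regular. Its section by a general $\PP^b$ is a $cq$-regular union of $F$ disjoint $j$-planes. Conclude by semicontinuity.
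\end{proof}

\section{Detaching a level}\label{sec:detach}

In this section we construct the edge of the incidence graph that advances both processes at once.

\begin{notation}
Assume that $n\geq2$ and $h_0\geq C_1\log n$, where the absolute constant $C_1$ is chosen after all others. Put $k=\lfloor(h_0-1)/2\rfloor\leq j_0$ and
$$
B_j=\lfloor s_j/(4n)\rfloor,\qquad \rho_0=0,\qquad\rho_j=m_j-E_j+\lfloor s_j/2\rfloor\quad(j\geq1).
$$
Let $\cZ_j$ be the invariant family of hypersurfaces of degree $\rho_j$ in $(j+1)$-planes. A tame ideal $K\subseteq S_t$ is \textbf{prepared} if, for $t\leq j\leq j_0$, we have $R_j\geq m_j-E_j+s_j$ and the stray monomials of $M_j$ have degree less than $G_{j+1}$.
\end{notation}

All the error terms below are controlled by a single estimate.

\begin{lemma}\label{estimate}
Let $0\leq j\leq l-2$ and $l\leq k$, let $K\subseteq S_{l+1}$ be prepared, and let $1\leq N\lesssim m_l+E_{j+1}^{1/(2(l-j))}$. Then any quantity that is $\lesssim H(K)\sum_{i=j+1}^lE_iN^{i-j}$ is at most $B_j$.
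\end{lemma}

\begin{proof}
We first bound $H_i=H(K_i)$, which is at most $2$ for $i\geq j_0$. Let $l<i<j_0$, and let $g\neq u(K_i)$ be a minimal generator of $K_i$. Its part in $S_{i+1}$ is not $u(K_{i+1})$, so $g^\flat$ may be computed using $u(K_{i+1})$. If its $y_i$-exponent $a$ is positive, then $g/y_i$ is stray. Hence $a\leq3m_{i+1}$ by \eqref{offset}.

Apply Lemma~\ref{hull}(i) with $\fb=K_{i+2}$ and $u=u(K_{i+1})$, taking for $\Theta$ the divisors of $g$ in $\mathbf M$. A proper such divisor is either stray in $M_i$ or of the form $wy_i^{a'}$, where $a'\leq a$ and $w$ is $u(K_{i+1})$ or is stray in $M_{i+1}$. Since $f_i\leq E_i$ at every level,
$$
|\Theta|\leq1+E_i+(E_{i+1}+1)(3m_{i+1}+1)=O(E_i).
$$
Thus $H_i=O(nE_iH_{i+2})$, and \eqref{growthE} gives $H_i\lesssim E_i^{1+1/4+1/16+\cdots}=E_i^{4/3}$. In particular $H(K)\lesssim E_{j+2}^{2/3}$.

For $j+2\leq i\leq l$, \eqref{growthE} gives $E_im_l^{i-j-1}\lesssim E_{j+1}$ and $E_i\lesssim E_{j+1}^{1/2}$. Hence $E_iN^{i-j-1}\lesssim E_{j+1}$. It also gives $N\lesssim m_{j+1}/E_{j+2}$. The quantity in question is therefore
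$$
\lesssim E_{j+2}^{2/3}\,E_{j+1}N\lesssim E_jE_{j+2}^{-1/3}\lesssim s_jE_{j+4}^{-1/3}.
$$
Since $j<h_0/2$, the number $E_{j+4}$ is at least doubly exponential in $h_0$. It absorbs the implied factor once $C_1$ is large.
\end{proof}

\subsection{The family of a prepared ideal}
Let $K\subseteq S_t$ be prepared, with $1\leq t\leq k$, and regard it on $\PP^{b_t}$. Write $G=G_{t+1}$, which is now at most $3m_{t+1}$. Put
$$
R=\deg u(K)-G,\qquad u^0=u(K)/y_t^R .
$$
Then $\rho_t\leq R_t-3m_{t+1}\leq R\leq R_t$. Let $K^\infty$ be spanned by the monomials of $K$ that are not of the form $u(K_{t+1})y_t^a$, and put $K^0=K^\infty+(u^0)$. Both are Borel ideals. The ideal $K^0$ agrees with $K_{t+1}S_t$ in degrees at least $G$, and
$$
K^0/K^\infty\cong\kk[y_t](-G),\qquad K=K^\infty+(y_t^Ru^0).
$$

\begin{definition}
Let $\cA(K)$ be the closure of the set of subschemes of $\PP^{b_t}$ defined by $D(K^\infty)+F\cdot D(K^0)$. Here $D$ is any distraction of the full polynomial ring, and $F$ is a form of degree $R$ that is a nonzerodivisor on $D(K^0)/D(K^\infty)$.
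\end{definition}

These ideals have a common Hilbert function, so $\cA(K)$ is an invariant family. It contains every distraction of $K$.

\begin{lemma}\label{topdown}
Let $t<k$. There is a $b_{t+1}$-confined ideal $K'\subseteq S_t$ of type $P$ such that:
\begin{enumerate}
\item $K'_{t+1}$ is prepared, and $R_j(K')=\nu_j(K)$ for $j>t$;
\item $\deg u(K')=\deg u(K)$ and the stray monomials of $M_t(K')$ have degree less than $G$, so $K'^\infty$, $K'^0$ and $u'^0$ are defined as above, with the same $R$;
\item $\cA(K)$ contains the family $\cA_0$ of ideals $K'^\infty+(Fu'^0)$ with $0\neq F\in\kk[y_t,\dots,y_{-1}]_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $(K^\infty)^{\mathrm c}\subseteq(K^0)^{\mathrm c}$, and put $u'=\prod_{j>t}y_j^{\nu_j(K)}$, which has degree at most $G$. By its Hilbert function, $(K^0)^{\mathrm c}$ agrees with its saturation in degrees at least $G$. By Lemma~\ref{steps}, it therefore contains the monomials $u'y_t^a$ of degree at least $G$. Level $t+1$ of $K^\infty$ has one more element than that of $K$, so the same lemma shows that $(K^\infty)^{\mathrm c}$ contains none of them. Comparing Hilbert functions, we see that they span the quotient.

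Let $u'^0$ be the one of degree $G$, and put $K'=(K^\infty)^{\mathrm c}+(y_t^Ru'^0)$. It is Borel, has the Hilbert function of $K$, and satisfies (ii). Confinement and (i) follow from Lemma~\ref{steps} and the proof of Lemma~\ref{tame}.

The pair $(K'^\infty,K'^0)$ is a flat limit of pairs $(D(K^\infty),D(K^0))$. A form $F$ as in (iii) is a nonzerodivisor on the limiting quotient. The limit of $D(K^\infty)+F\cdot D(K^0)$ contains $K'^\infty+FK'^0$ and has the same Hilbert function, so the two are equal.
\end{proof}

For the rest of the section, fix $1\leq t<k$ and put $b=b_{t+1}$, so that $b\geq2t+4$. Put $K^+=K'_{t+1}$ and $F'_t=\nu_t(K')-\rho_t$, which lies between $0$ and $E_t$. On $\PP^b$ consider the family
$$
\cY=\cA(K^+)\,\cZ_t\,\cP_t^{F'_t},
$$
in which level $t$ has been detached.

\subsection{The slice in which level $t$ is a curve}
Detaching level $t$ may use up almost all of the available $(t-1)$-planes. In this slice we therefore need the exact leading term.

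\begin{prop}\label{curve}
Regard $K'$ and $\cA_0$ on $\PP^b$. There are nonnegative integers
$$
U\leq\binom R2-\binom{\rho_t}2+2B_{t-1},\qquad U'\leq B_{t-1},
$$
and a monomial ideal $\fc\subseteq K'S_{t-1}$ of colength $U$ that belongs to both $\cA_0\cP_{t-1}^U$ and $\cY\cP_{t-1}^{U'}$. The monomials of $K'S_{t-1}\setminus\fc$ have degree $\lesssim m_t$.
\end{prop}

\begin{proof}
We drop the primes from $K'^\infty,K'^0,u'^0$ and compute $G$ on $\PP^b$. Put $u^+=u(K^+)$. We work in $\Proj S_{t-2}$, and let $o$ be the point at which all variables of $S_{t-1}$ vanish.

\emph{Step 1: the monomials of low degree.} Let $\nu=\nu_t(K^0)=\nu_t(K')-R\leq E_t$. The conical distraction of $K^0S_{t-1}$ is that of $K^+S_{t-1}$ together with $\nu$ isolated points. Hence $K^0$ belongs to $\cA(K^+)\cP_t^\nu$. By Lemmas~\ref{lift} and~\ref{regularity}, so does some $J\subseteq K^0S_{t-1}$ that agrees with $K^0S_{t-1}$ in degrees at least $N$, where $G\leq N\lesssim m_{t+1}+E_t^{1/4}$. Comparing Hilbert polynomials shows that its colength is $\sum_{w\in M_t(K^0)}\deg w\leq\nu G$.

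Let $\Theta$ be the set of monomials of degree at most $N$ in $K^+_{t+2}S_{t-1}\setminus J$ that are at least $u^+$. Then
$$
|\Theta|\leq E_{t+1}(N+1)^2+\nu(N+1)+\nu G .
$$
Lemma~\ref{hull} and Lemma~\ref{estimate}, with $l=t+1$, give $|\Theta^*|\leq B_{t-1}$. Put
$$
J^*=J\setminus\Theta^*=K^0S_{t-1}\setminus\Theta^*,\qquad U'=|J\cap\Theta^*|.
$$
The scheme $X_1=V(J^*)$ lies in the slice of $\cA(K^+)\cP_t^\nu\cP_{t-1}^{U'}$, and agrees with $V(K^0)$ away from $o$.

\emph{Step 2: the row.} Choose general linear forms $z_1,\dots,z_R$ and $q_i$, for $i>t$, in the variables $y_t,y_{t-1},y_{t-2}$. Put $F=z_1\cdots z_R$. Choose positive weights $\omega_i$ for which $u^+$ and $u^+y_{t+1}$ are the unique lightest and second lightest monomials of $K^+$. In the plane
$$
\Pi_\tau=V(y_i-\tau^{\omega_i}q_i:i>t)
$$
take the $R$ lines $z_a=0$. Let $Z_\tau$ be their union, with an embedded point in the $y_{t+1}$-direction at each node $z_a=z_{a'}=0$ with $\max\{a,a'\}>\rho_t$.

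Moving the last $R-\rho_t$ lines off the plane in that direction, by general linear forms, makes them disjoint from all other lines. This exhibits $Z_\tau$ as a member of the slice of $\cZ_t\cP_t^{R-\rho_t}$; at each node it is the usual degeneration of two skew lines. For $\tau\neq0$ the scheme $Z_\tau$ misses $X_1$, whose support lies in $V(y_{b-1},y_{b-2})$. Therefore
$$
X=\lim_{\tau\to0}\,(X_1\sqcup Z_\tau)\in(\cY\cP_{t-1}^{U'})^{[t-1]}.
$$

Let $X_2$ be defined by $J^*$ near $o$ and by $K^\infty+(Fu^0)$ elsewhere. Since $F(o)\neq0$, it arises from a member of $\cA_0^{[t-1]}$ by at most $B_{t-1}$ deletions at $o$. We claim that $X$ is a limit of unions of $X_2$ with $\binom R2-\binom{\rho_t}2+RG$ points. This gives the bound on $U$, because $RG\leq3m_tm_{t+1}\leq 12E_{t-1}/E_{t+1}\leq B_{t-1}$. The schemes $X$ and $X_2$ agree off the curve $V(F)\subseteq\Pi_0$, so we may work near a point $p$ of this curve. Let $I_1,I_2$ be the local ideals of $X_1,X_2$.

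Suppose that $p$ is a node $z_a=z_{a'}=0$. Then $y_t$ and the $q_i$ are units, and we use the coordinates $y_i/q_i$, $z_a$, $z_{a'}$. The ideal $I_1$ is generated by $K^+$, and all ideals involved are graded by the exponents of $z_a$ and $z_{a'}$. In bidegrees $(c,0)$ and $(0,c)$ with $c\geq 0$, the two lines impose vanishing at $(\tau^{\omega_i})_i$. In the limit this removes $u^+$ and gives $I_2$. An embedded point imposes in addition the vanishing of the $y_{t+1}$-derivative in bidegree $(0,0)$. In the limit this also removes $u^+y_{t+1}$. That monomial is the lightest in $I_2$ once $z_a,z_{a'}$ have large weights, so Lemma~\ref{delete}(i) accounts for it with one point.

Suppose that $p$ lies on just one line $z_a=0$. As $\tau$ varies, this line sweeps out a smooth surface in the total space, with local ring $\cO$ and coordinates $\tau,x$ at $p$. At most one of $y_t$ and the $q_i$ vanishes at $p$, and we take it as $x$ if there is one. Let $\cF\subseteq\tau^{\omega(u^+)}\cO$ be the ideal generated by the image of $I_1$. The ideal of $X$ at $p$ is the kernel of $I_1\to\cF/\tau\cF$. The monomial $u^0$ maps to a unit times $\tau^{\omega(u^+)}x^e$ for some $e\geq0$, and $K^\infty$ maps into $\tau^{\omega(u^+)+1}\cO$. Hence the map
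$$
\cF/\tau\cF\longrightarrow\cT\oplus\cF/(\cF\cap\tau^{\omega(u^+)+1}\cO),\qquad\cT=\cF/(\tau\cF+u^0\cO),
$$
is injective, and the kernel of the map from $I_1$ to the second summand is $I_2$. So the ideal of $X$ is the kernel of $I_2\to\cT$.

On the other hand, $\cF\cap x^e\cO=u^0\cO$. Thus $\cF/u^0\cO$ is the image of $I_1$ in $\cO/(x^e)$, and equally the image of $I_2$. The kernel of $I_2\to\cT$ therefore also defines the limit of the union of $X_2$ with the subscheme $x^e=0$ of the moving line. That subscheme misses $X_2$ and is a limit of $e$ distinct points. Along each line the numbers $e$ add up to $\deg u^0=G$, which proves the claim.

\emph{Step 3: return to monomial ideals.} The ideal $I=K^\infty+(Fu^0)$ is $(G+R)$-regular, being an extension of $\kk[y_t,y_{t-1},y_{t-2}](-G-R)$ by a Borel ideal generated in degrees at most $G+1$. By the local descriptions, the finite-length sheaf $I/I_X$ is killed by the ideal of a finite scheme $\Gamma$ with three disjoint parts. They are a fat point at $o$ of order $\lesssim m_t$, the nodes of $V(F)\subseteq\Pi_0$, and a complete intersection of type $(R,G)$ in $\Pi_0$. So $\Gamma$ has regularity $r\lesssim m_t$. Products of sections of $I(G+R)$ with forms of degree $r$ span $I/I_X$. Hence $X$ has regularity $\lesssim m_t$.

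No associated point of $X$ lies on $V(y_{t-2})$. The section of $X$ by this hyperplane is defined by the restriction of $I$, and has $V(K'S_{t-1})$ as a torus limit. Lemma~\ref{lift}, applied to the closure of the torus orbit of $X$, gives $\fc$. Its colength is $U$ by comparison of Hilbert polynomials.
\end{proof}

\subsection{The remaining slices}
We return to $\PP^{b_t}$ and write $\iota$ for the operation $\iota_b$ from $\PP^b$ to $\PP^{b_t}$.

\begin{prop}\label{edge}
Let $F_0,\dots,F_{t-1}$ be integers with $F_{t-1}\geq U$, with $F_j\geq2B_j$ for $j\leq t-2$, and with $F_j\leq2E_j$ for $j\geq1$. Then there are integers $F'_j$, with $F'_{t-1}=F_{t-1}-U+U'$ and $F_j-2B_j\leq F'_j\leq F_j$ for $j\leq t-2$, such that
$$
\cW=\cA_0\prod_{j<t}\cP_j^{F_j}\qquad\text{meets}\qquad\cW'=\iota\Bigl(\cY\prod_{j<t}\cP_j^{F'_j}\Bigr)\prod_{j\leq t-2}\cP_j^{B_j}.
$$
\end{prop}

\begin{proof}
Put $\lambda_j=m_t+\max_{j<i\leq t}E_i^{1/(b-2i)}$. For $j<i\leq t$ we have $2^{i-j-1}(b-2i)\geq2(t-j)$, because $b\geq2t+4$. So \eqref{growthE} gives
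\begin{equation}\label{lambda}
\lambda_j\lesssim m_t+E_{j+1}^{1/(2(t-j))}.
\end{equation}
Starting from $\fc_t=K'$, we construct $F'_j$ and monomial ideals $\fc_j\subseteq\fc_{j+1}S_j$ that belong to both families. This makes sense because the slice $[j]$ does not depend on the $F'_i$ with $i<j$. For $j\geq1$ we also arrange that $\fc_{j+1}S_j\setminus\fc_j$ has at most $3E_j$ monomials, all of degree $\lesssim\lambda_{j-1}$. The ideal $\fc_0$ is then the required common point.

By Proposition~\ref{curve} and Lemma~\ref{delete}(ii), the ideal $\iota(\fc)$ belongs to $\cA_0\cP_{t-1}^U$ and to $\iota(\cY\cP_{t-1}^{U'})$. Let $\fc_{t-1}$ be obtained by deleting its $F_{t-1}-U$ least monomials for $\prec_b$. It belongs to both families by Lemma~\ref{delete}, and has colength $F_{t-1}$.

Now let $j\leq t-2$, and omit all factors $\cP_i$ with $i\leq j$ from $\cW$ and $\cW'$. By Lemma~\ref{regularity}, the general members of the resulting families are $N$-regular for some $N\lesssim\lambda_j$. Increase $N$ so that it also exceeds $G_t$ and the degrees of all monomials deleted so far. Lemma~\ref{lift} gives ideals $J,J'\subseteq\fc_{j+1}S_j$ that belong to these two families and agree with $\fc_{j+1}S_j$ in degrees at least $N$.

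We claim that both colengths are $\lesssim\Sigma:=\sum_{i=j+1}^tE_iN^{i-j}$. Each is the constant difference between the Hilbert polynomial of a general member of the slice and that of $V(\fc_{j+1}S_{j-1})$. Evaluate at $N$, where these polynomials are Hilbert functions. The difference only grows if $\fc_{j+1}$ is replaced by $K'$. The Hilbert function of a union is at most the sum for its parts, and each factor $\cP_i$ contributes at most $(N+1)^{i-j}$. This proves the claim for $J$.

For $J'$ we must also compare the factor $\cZ_t$ with the row of $K'$. Work on $\PP^b$, where degree $N$ becomes a degree $N'\leq N$, and put $\chi(a)=\dim\kk[y_{t-1},\dots,y_{j-1}]_{N'-a}$. The factor $\cZ_t$ contributes at most $\sum_{a<\rho_t}\chi(a)$. Since $R\geq\rho_t$, the row contributes at least $\sum_{a<\rho_t}\chi(a+G)$ to the Hilbert function of $V(K')$. The difference is at most $G(N+1)^{t-j}$, and $G\leq3m_{t+1}\leq E_t$. This proves the claim.

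Let $\Theta$ be the set of monomials of degree at most $N$ in $K^+S_j\setminus(J\cap J')$ that are at least $u(K')$. They come from the at most $E_t$ stray monomials of $M_t(K')$, from the earlier deletions, and from the two colengths. So $|\Theta|\lesssim\Sigma$. Lemma~\ref{hull} and Lemma~\ref{estimate}, with $l=t$, together with \eqref{lambda}, give $|\Theta^*|\leq B_j$.

Put $U_j=|J\cap\Theta^*|$ and $U'_j=|J'\cap\Theta^*|$. We have $J\setminus\Theta^*=J'\setminus\Theta^*$. Let $\fc_j$ be obtained from this ideal by deleting its $F_j-U_j$ least monomials for $\prec_b$. It arises from $J$ by $F_j$ deletions, so it belongs to $\cW$ and has colength at most $B_j+F_j$. It arises from $J'$ by $B_j+F'_j$ deletions, where
$$
F'_j=F_j-U_j+U'_j-B_j\geq0 .
$$
We realize the first $B_j$ of them by Lemma~\ref{delete}(i) and the others by Lemma~\ref{delete}(ii). So $\fc_j$ belongs to $\cW'$ as well.

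It remains to bound the degrees of the $\prec_b$-least monomials that were deleted, for $1\leq j\leq t-1$. Before these deletions, the ideal contains $u(K')y_t^a$ for some $a\lesssim\lambda_j$. Its multiples by the $b-j$ variables $y_{b-1},\dots,y_j$ include $F_j$ monomials of degree $\lesssim\lambda_j+F_j^{1/(b-j)}\lesssim\lambda_{j-1}$. Their part in $S_b$ is as small as possible, so the deleted monomials satisfy the same bound.
\end{proof}

\section{Radius of Hilbert schemes}

We now chain these edges together, and then remove the dependence on $n$.

\begin{thm}\label{centre}
Let $2\leq d<n$. Then $\rad(\Hilb^P(\PP^n))\leq h_0+2$. If $h_0\geq C_1\log n$, then
$$
\rad(\Hilb^P(\PP^n))\leq h_0/2+O(\log^*d).
$$
\end{thm}

\begin{proof}
Every component contains a Borel-fixed point, and $h_0+1$ steps take this point to $L$. This gives the first bound.

For the second, apply Lemma~\ref{tame} and Proposition~\ref{margin}, followed by one conical step. By Lemma~\ref{steps}, we arrive in $O(\log^*d)$ steps at a prepared point $K^{(0)}$. Define operations from families on $\PP^{b_t}$ to families on $\PP^n$ by
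$$
\Phi_1=\iota_{b_1},\qquad\Phi_{t+1}(\mathcal X)=\Phi_t\Bigl(\iota(\mathcal X\cZ_t)\prod_{j\leq t-2}\cP_j^{B_j}\Bigr).
$$
They depend only on $P$ and $n$, and take families that meet to families that meet. For $1\leq t\leq k$ we construct prepared ideals $K^{(t)}\subseteq S_t$ and families
$$
\cW_t=\Phi_t\Bigl(\cA(K^{(t)})\prod_{j<t}\cP_j^{F_j}\Bigr),
$$
each meeting the next. The exponents depend on $t$ and will satisfy
$$
F_{t-1}=m_{t-1}-e_{t-1}(K^{(t)})-\rho_{t-1},\qquad F_j\geq s_j-2(t-j-2)B_j\ \ (j\leq t-2),\qquad F_j\leq2E_j\ \ (j\geq1).
$$

Take $K^{(1)}=(K^{(0)})_1$ and $F_0=\nu_0(K^{(0)})$. On $\PP^{b_1}$, the conical distraction turns level zero into isolated points. So $\cW_1$ contains the point $K^{(0)}$.

Given $\cW_t$ with $t<k$, apply Section~\ref{sec:detach} to $K^{(t)}$. For $j\leq t-2$ we have $F_j\geq s_j/2\geq2B_j$. Using \eqref{upper}, the inequality $R\leq R_t$, and \eqref{gain}, we obtain
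$$
F_{t-1}-U\geq E_{t-1}-\frac{s_{t-1}}2-\varphi_t(m_t-\rho_t)-3m_tm_{t+1}-2B_{t-1}\geq s_{t-1}.
$$
Thus Proposition~\ref{edge} applies. Since $\cA_0\subseteq\cA(K^{(t)})$, it shows that $\cW_t$ meets the family $\cW_{t+1}$ with $K^{(t+1)}=K^+$ and exponents $F'_j$. These exponents satisfy the three conditions for $t+1$. For the last condition, note that $F'_{t-1}\leq E_{t-1}+B_{t-1}$ when $t\geq2$.

By Lemma~\ref{topdown}(i), each of these edges makes one more level lexicographic from the top. Hence $(K^{(t)})_j=L_j$ for $j\geq\max\{t,j_0-t+1\}$. Since $2k\geq h_0-2\geq j_0+1$, we have $K^{(k)}=L_k$.

Finally, the exponents in $\cW_k$ are determined by $P$. Indeed, the Hilbert polynomial of $\Phi_k(\mathcal X)$ determines that of $\mathcal X$, because classes of ideal sheaves are units in the Grothendieck ring. In $K(\PP^{b_k})=\mathbb Z[\xi]/(\xi^{b_k+1})$, where $\xi$ is the class of a hyperplane, the product $\prod_j(1-\xi^{b_k-j})^{F_j}$ determines its exponents. So $\cW_k$ does not depend on the component we started from. Any component that contains it has eccentricity at most $k+O(\log^*d)$.
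\end{proof}

\begin{lemma}\label{ambient}
If $n>3d+1$, then $\rad(\Hilb^P(\PP^n))\leq\rad(\Hilb^P(\PP^{3d+1}))+2$. The value of $h_0$ for $\PP^{3d+1}$ is at most its value for $\PP^n$.
\end{lemma}

\begin{proof}
Let $X$ be a general distraction of a Borel-fixed point $K$, and let $p\in X$. The ideal $K$ contains powers of the $n-d$ variables $y_i$ with $i\geq d$. So for each such $i$ some $\ell_{i,a}$ vanishes at $p$. At most $n$ of the forms vanish at $p$ in total. For at least $n-2d$ of these indices the vanishing form is therefore unique, and it is then a local equation of $X$.

Thus the tangent spaces of $X$ have dimension at most $2d$, and a general projection embeds $X$ in $\PP^{3d+1}$. The image is a flat limit of translates of $X$. So every component is within distance two of any component that contains a suitable component of $\Hilb^P(\PP^{3d+1})$, which gives the inequality. Borel-fixed points of $\PP^{3d+1}$ give Borel-fixed points of $\PP^n$ with the same levels, which gives the last claim.
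\end{proof}

\begin{lemma}\label{eccentricity}
The eccentricity $h$ of the lexicographic component is at least $h_0$.
\end{lemma}

\begin{proof}
The \emph{lexicographic distance} of a point is the least distance from a component containing it to the lexicographic component. We use two known results. First, a Borel-fixed point $K$ lies on the lexicographic component if and only if $K_1=L_1$ \cite[Theorem 11]{Ree95}. Second, suppose that the section of a Borel-fixed point by the last coordinate hyperplane has lexicographic distance $a>0$. Then the point itself has lexicographic distance at least $a+1$, by Ramkumar's slicing criterion \cite[Section 6]{Ram26}.

Assume $h_0\geq1$ and choose $K$ with $e_{h_0-1}>0$. Then $K_{h_0}\neq L_{h_0}$. By the first result, the section of $K$ of codimension $h_0-1$ is off its lexicographic component. Apply the second result $h_0-1$ times.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
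If $d=n$, the Hilbert scheme is a point, so assume $d<n$. Every eccentricity is at most twice the radius, which gives the lower bound in Theorem~\ref{thmB}. Put $n'=\min\{n,3d+1\}$, and let $h_0'$ be the value of $h_0$ for $\PP^{n'}$. By Lemmas~\ref{ambient} and~\ref{eccentricity}, we have $h_0'\leq h$. Theorem~\ref{centre} bounds the radius for $\PP^{n'}$ by $O(\log d)$ if $h_0'<C_1\log n'$, and by $h/2+O(\log^*d)$ otherwise. Lemma~\ref{ambient} now gives Theorem~\ref{thmB}. Theorem~\ref{thmA} follows, since $h\leq d+1$ \cite{Ree95} and $C\log d\leq d/2+O(1)$.
\end{proof}

\end{document}
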